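\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Cheeger Constants, Cliques and Finitely Presented Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every non-negative real number is the Cheeger constant of a Cayley graph, and that for $k\geq 3$ the Cayley graphs on $k$ generators realise the whole interval $[0,2k-2]$. The Cheeger constants of finitely presented groups are determined. They are the non-negative right computable numbers, and each of them occurs for a group with solvable word problem. In particular such a constant can be transcendental or non-computable. A finitely presented group with transcendental vertex isoperimetric constant is also constructed.
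\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group generated by a finite list $S=(s_1,\dots ,s_k)$, where $k\geq 1$. The Cayley graph of $(G,S)$ has vertex set $G$ and one edge from $g$ to $gs_i$ for each $g\in G$ and each $i$. For a finite set $A\subseteq G$, write $\delta A$ for the set of edges joining $A$ to its complement. The {\it Cheeger constant}, or edge isoperimetric constant, is
$$h(G,S)=\inf_A \frac{|\delta A|}{|A|},$$
where $A$ runs over the non-empty finite subsets of $G$. We omit $S$ when it is understood. One always has $0\leq h(G,S)\leq 2k-2$. By F\o lner's criterion $h(G,S)=0$ precisely when $G$ is amenable, and a free group with a basis has $h=2k-2$. A general reference is \cite[Chapter 6]{LP}.

Few other exact values are known. H\"aggstr\"om, Jonasson and Lyons \cite{HJL} and Higuchi and Shirai \cite{HS} found the Cheeger constants of the regular tilings of the hyperbolic plane, which are square roots of rational numbers. The problem considered here is to decide which numbers occur. In particular, must the Cheeger constant be algebraic, at least for a finitely presented group?

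There has been progress on this question for other invariants of Cayley graphs. Kassabov and Pak \cite{KP} showed that the spectral radius, the critical probabilities of percolation and the asymptotic entropy each take continuum many values. Their work leaves the corresponding problem for the Cheeger constant open. Bodart \cite{Bo} showed that a finitely presented group can have transcendental spectral radius. I know of no earlier example of a Cayley graph with transcendental Cheeger constant.

We show that every value occurs. Let $\|x\|$ denote the distance from a real number $x$ to the nearest integer.

\begin{theo}\label{all}
If $k\geq 3$, then the set of Cheeger constants of Cayley graphs on $k$ generators is $[0,2k-2]$. If $k=2$, then it contains $[1,2]$. In fact for $0\leq\theta\leq\frac12$ the group
$$G_\theta=\langle\, a,t \mid [a,t^nat^{-n}]=1 \text{ whenever } \|n\theta\|<\theta\,\rangle$$
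has Cheeger constant $2-2\theta$ with respect to $a,t$.
\end{theo}

There are only countably many finitely presented groups, so for them there has to be a restriction. A real number is {\it right computable} if it is the infimum of a recursively enumerable set of rationals.

\begin{theo}\label{fp}
For a real number $x\geq 0$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] The number $x$ is right computable.
\item[(ii)] It is the Cheeger constant of a Cayley graph of a recursively presented group.
\item[(iii)] It is the Cheeger constant of a Cayley graph of a finitely presented group with solvable word problem.
\end{itemize}
\end{theo}

Thus some finitely presented group has a Cayley graph with Cheeger constant $\pi$. If $J$ is a recursively enumerable, non-recursive set of positive integers, then $1-\sum_{n\in J}2^{-n}$ also occurs. So there is a Cayley graph of a finitely presented group whose balls can all be drawn by an algorithm, although no algorithm computes its Cheeger constant to arbitrary prescribed accuracy. The same class of numbers appears in the theorem of Hochman and Meyerovitch \cite{HM} on entropies of multidimensional shifts of finite type. The graphs constructed for Theorems \ref{all} and \ref{fp} have no loops or multiple edges.

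One can count boundary vertices instead of boundary edges. Let $A^+$ consist of $A$ and all its neighbours, and put
$$h_V(G,S)=\inf_A\frac{|A^+-A|}{|A|}.$$
The F\o lner constant of $(G,S)$, studied in \cite{AB}, is the infimum of the proportion of vertices of $A$ that have a neighbour outside $A$. It equals $h_V/(1+h_V)$, because the remaining vertices of $A$ form the largest set $B$ with $B^+\subseteq A$.

\begin{theo}\label{vertex}
For $0\leq\theta\leq\frac12$ we have $h_V(G_\theta)=2-2\theta$. There is a finitely presented group with a Cayley graph for which $h_V$, and hence the F\o lner constant, is transcendental.
\end{theo}

Our main tool is an exact formula for the Cheeger constant of certain extensions of right-angled Artin groups. These are graph-wreath products in the terminology of \cite{KM}. The formula reduces the problem to counting cliques in an invariant graph on $\Z$ or $\Z^2$. It is proved in Section 2, where Theorem \ref{all} is deduced. In Section 3 it is shown that an embedding in a finitely presented group can be arranged to raise the Cheeger constant by exactly $2/N$, for any chosen $N\geq 2$. This leads to Theorem \ref{fp}. Vertex boundaries are treated in Section 4.

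The methods here do not decide whether every number in $(0,1)$ occurs with two generators, or whether a hyperbolic group can have a transcendental Cheeger constant.

\section{Cuts and Cliques}

\subsection{Edge Density}

It is easier to count the edges inside a set than those leaving it. Let $e(A)$ be the number of edges with both vertices in $A$, and define
$$\rho(G,S)=\sup_A\frac{e(A)}{|A|}.$$
Since $2k|A|=2e(A)+|\delta A|$, we have
\begin{equation}\label{hrho}
h(G,S)=2k-2\rho(G,S).
\end{equation}
We collect some standard properties, with proofs.

By an {\it $S$-graph} we mean a non-empty finite directed graph $Y$ with edges labelled by $1,\dots,k$, in which at most one edge of each label enters any vertex and at most one leaves it. We say that $Y$ {\it maps to $G$} if there is a map $\phi:VY\to G$ with $\phi(y')=\phi(y)s_i$ whenever there is an edge labelled $i$ from $y$ to $y'$.

\begin{lemma}\label{sgraph}
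The number $\rho(G,S)$ is the supremum of $|EY|/|VY|$ over the $S$-graphs $Y$ that map to $G$.
\end{lemma}

\begin{proof}
Every non-empty finite subset of $G$ spans such a graph. Conversely, given $Y$ and $\phi$, put $f(g)=|\phi^{-1}(g)|$ and $A_j=\{g\mid f(g)\geq j\}$ for $j\geq 1$. At most $\min(f(g),f(gs_i))$ edges of $Y$ lie over the edge labelled $i$ from $g$ to $gs_i$. Hence
$$|EY|\leq\sum_j e(A_j)\leq\rho(G,S)\sum_j|A_j|=\rho(G,S)|VY|.\qedhere$$
\end{proof}

\begin{lemma}\label{basic}
Let $G$ be generated by $S=(s_1,\dots,s_k)$.
\begin{itemize}
\item[(i)] We have $1\leq\rho(G,S)\leq k$. If $G$ is free on $S$, then $\rho(G,S)=1$.
\item[(ii)] If $G'$ is a quotient of $G$ and $S'$ is the image of $S$, then $\rho(G,S)\leq\rho(G',S')$. Equality holds if the kernel is finite.
\item[(iii)] If $S$ is divided into lists $S_i$ generating subgroups $G_i$, then $\rho(G,S)\leq\sum_i\rho(G_i,S_i)$. Equality holds if $G$ is the direct product of the $G_i$.
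\item[(iv)] If $G$ is recursively presented, then $h(G,S)$ is right computable.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), the powers of $s_1$ give either a cycle or arbitrarily long paths, so $\rho\geq 1$. Always $e(A)\leq k|A|$, and in a tree $e(A)<|A|$.

For (ii), an $S$-graph that maps to $G$ also maps to $G'$. If the kernel is finite, then a finite subset of $G'$ and its preimage have the same number of edges per vertex.

For (iii), cut $A$ into its intersections with the left cosets of $G_i$. This shows that $A$ contains at most $\rho(G_i,S_i)|A|$ edges with label in $S_i$. In a direct product, a product of finite sets $B_i\subseteq G_i$ has $\sum_i e(B_i)/|B_i|$ edges per vertex.

For (iv), we can enumerate the $S$-graphs that map to $G$, by trying all assignments of words to the vertices and enumerating the relations of $G$. Now use Lemma \ref{sgraph} and (\ref{hrho}).
\end{proof}

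\subsection{The Clique Formula}

Let $\Gamma$ be a simple graph, possibly infinite, with vertex set $V$. A {\it clique} is a set of pairwise adjacent vertices. The right-angled Artin group $R(\Gamma)$ has a generator $a_v$ for each $v\in V$, and a relation $[a_u,a_v]=1$ for each adjacent pair $u,v$. Let $|\lambda|$ be the word length of $\lambda\in R(\Gamma)$. The relators have even length, so $|\lambda a_v|=|\lambda|\pm1$.

We use the normal form theorem for these groups \cite{Gr}. It says that any two shortest words for the same element are related by a sequence of interchanges of consecutive letters $a_u^{\pm1},a_v^{\pm1}$ with $u,v$ adjacent. Call $v$ a {\it descent} of $\lambda$ if $\lambda a_v$ or $\lambda a_v^{-1}$ is shorter than $\lambda$. Equivalently, some shortest word for $\lambda$ ends in $a_v^{-1}$ or $a_v$.

\begin{lemma}\label{descent}
At most one of $\lambda a_v$ and $\lambda a_v^{-1}$ is shorter than $\lambda$. The descents of $\lambda$ form a clique.
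\end{lemma}

\begin{proof}
Let $u,v$ be equal or non-adjacent. Delete from a shortest word for $\lambda$ all letters other than $a_u^{\pm1}$ and $a_v^{\pm1}$. The result is unaffected by the allowed interchanges, so its last letter, if it has one, depends only on $\lambda$. The case $u=v$ gives the first statement and the case $u\neq v$ gives the second.
\end{proof}

Now let a group $Q$, with finite generating list $T$, act on $\Gamma$. Suppose that the action on $V$ is free, with orbit representatives $v_1,\dots,v_m$, where $m\geq1$. Form the group
$$G=R(\Gamma)\rtimes Q,\qquad qa_vq^{-1}=a_{qv},$$
and let $S$ consist of $T$ and $a_{v_1},\dots,a_{v_m}$. For a non-empty finite set $B\subseteq Q$, let $e(B)$ refer to the Cayley graph of $(Q,T)$. Let $\omega(B)$ be the largest size of a clique contained in $\{qv_i\mid q\in B,\ 1\leq i\leq m\}$.

\begin{theo}\label{formula}
In this situation
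$$\rho(G,S)=\sup_B\frac{e(B)+\omega(B)}{|B|},$$
where $B$ runs over the non-empty finite subsets of $Q$. It is enough to use connected sets $B$.
\end{theo}

\begin{proof}
Write the elements of $G$ as $\lambda q$, with $\lambda\in R(\Gamma)$ and $q\in Q$. An edge with label in $T$ changes $q$ and leaves $\lambda$ alone. The two edges at $\lambda q$ with label $a_{v_i}$ lead to $\lambda a_v^{\pm1}q$, where $v=qv_i$. Assign each edge of the second kind to that one of its vertices at which $|\lambda|$ is larger.

Let $A\subseteq G$ be finite, and put $B_\lambda=\{q\mid\lambda q\in A\}$. By Lemma \ref{descent}, the edges assigned to the vertices $\lambda q$, $q\in B_\lambda$, correspond to distinct descents $qv_i$ of $\lambda$. There are therefore at most $\omega(B_\lambda)$ of them. Summing over the non-empty $B_\lambda$, we have
$$e(A)\leq\sum_\lambda\bigl(e(B_\lambda)+\omega(B_\lambda)\bigr),\qquad |A|=\sum_\lambda|B_\lambda|.$$
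So $\rho(G,S)$ is at most the stated supremum.

Conversely, take $B$ and a clique $C$ realising $\omega(B)$. The $a_v$, $v\in C$, are a basis of a free abelian group. Let $A$ consist of the elements
$$\Bigl(\prod_{v\in C}a_v^{n_v}\Bigr)q,\qquad 0\leq n_v<n,\quad q\in B.$$
Then $|A|=n^{|C|}|B|$, and $A$ contains $n^{|C|}e(B)$ edges with label in $T$. Each $v=qv_i\in C$ supplies a further $n^{|C|-1}(n-1)$ edges, with label $a_{v_i}$, between elements with $Q$-coordinate $q$. Letting $n\to\infty$ gives the reverse inequality.

The last statement holds because $e(B)$ and $|B|$ are additive over the components of $B$, while $\omega(B)$ is subadditive.
\end{proof}

\subsection{Cliques on a Line}

Fix $0\leq\theta\leq\frac12$. Let $\Gamma_\theta$ have vertex set $\Z$, with distinct $u,v$ adjacent when $\|(u-v)\theta\|<\theta$. Using a rotation of the circle to produce dense sets with restricted differences is a classical device, see \cite{CG}.

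\begin{lemma}\label{line}
The largest clique of $\Gamma_\theta$ in an interval of $n$ integers has size at least $\lfloor n\theta\rfloor$ and at most $n\theta+1$.
\end{lemma}

\begin{proof}
If $\theta=0$ there are no edges, so let $\theta>0$. By translation we can take the interval to be $\{1,\dots,n\}$. The integers $j$ for which $j\theta$ has fractional part in $[0,\theta)$ form a clique. They are the $j$ with $\lfloor j\theta\rfloor>\lfloor (j-1)\theta\rfloor$, so the interval contains $\lfloor n\theta\rfloor$ of them.

Now let $c_0<c_1<\dots<c_d$ be a clique in the interval. Since $\|\theta\|=\theta$, consecutive integers are not adjacent, and so $c_{i+1}\geq c_i+2$. Choose integers $p_i$ with $|(c_i-c_0)\theta-p_i|<\theta$ and $p_0=0$. Then
$$p_{i+1}>(c_{i+1}-c_0)\theta-\theta\geq(c_i-c_0)\theta+\theta>p_i.$$
Hence $d\leq p_d<(c_d-c_0+1)\theta\leq n\theta$.
\end{proof}

\begin{prop}\label{lineprop}
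Let $Q=m\Z$, with its generator $m$, act on $\Gamma_\theta$ by translation, and take $0,\dots,m-1$ as orbit representatives. Then $R(\Gamma_\theta)\rtimes Q$, with the resulting $m+1$ generators, has $\rho=1+m\theta$.
\end{prop}

\begin{proof}
A connected set $B\subseteq Q$ of size $n$ has $e(B)=n-1$, and corresponds to an interval of $mn$ integers. By Lemma \ref{line},
$$n-1+\lfloor mn\theta\rfloor\leq e(B)+\omega(B)\leq(1+m\theta)n.$$
Now apply Theorem \ref{formula}.
\end{proof}

For $m=1$ this group is $G_\theta$, so $h(G_\theta)=4-2(1+\theta)=2-2\theta$.

\subsection{Cliques in the Plane}

To obtain small Cheeger constants we need cliques that have a small boundary in $Q$. These will be sloping strips in $\Z^2$, as in Figure \ref{strip}.

Fix an integer $N\geq2$ and a real number $0\leq\beta\leq1$. Let $\Gamma_{N,\beta}$ have vertex set $\Z^2$. Distinct points in the same row are adjacent when their distance is less than $N$. Points $(x,y)$ and $(x',y')$ with $y<y'$ are adjacent when
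\begin{equation}\label{adj}
x'-x>\beta(y'-y)-N.
\end{equation}
The group $Q=\Z^2$, with its standard generators, acts on this graph with one orbit of vertices, represented by the origin.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.5]
\draw[very thin,gray] (-1,0) grid (8,6);
\foreach \y/\x in {0/0,1/1,2/2,3/2,4/3,5/3,6/4}
  {\foreach \j in {0,1,2} {\filldraw (\x+\j,\y) circle (4pt);}}
\draw[dashed] (0,0)--(3.6,6);
\draw[dashed] (3,0)--(6.6,6);
\end{tikzpicture}
\caption{A clique for $N=3$ and $\beta=3/5$}\label{strip}
\end{figure}

\begin{lemma}\label{box}
If a clique $C$ of $\Gamma_{N,\beta}$ lies in a rectangle with $w$ columns and $\ell$ rows, then $(1+\beta)|C|\leq N(w+\ell)$.
\end{lemma}

\begin{proof}
Let $n_y$ be the number of points of $C$ in row $y$, so that $n_y\leq N$. We have to show that
$$\sigma=\sum_y\bigl((1+\beta)n_y-N\bigr)\leq Nw,$$
where the sum is over the $\ell$ rows. Each term is at most $\beta N$. Call a row {\it heavy} if $n_y>N/2$. Only a heavy row can give a positive term. So if there is at most one heavy row, then $\sigma\leq\beta N\leq Nw$.

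Otherwise let $y<y'$ be the first and last heavy rows, and put $d=n_y+n_{y'}-N>0$. Since $1+\beta\leq N$,
$$\sigma\leq\beta N(y'-y-1)+(1+\beta)(N+d)-2N\leq N\bigl(\beta(y'-y)+d-1\bigr).$$
Let $(x,y)$ be the rightmost point of $C$ in row $y$, and let $(x',y')$ be the leftmost in row $y'$. Then $C$ has a point in a column at most $x-n_y+1$, and a point in a column at least $x'+n_{y'}-1$. By (\ref{adj}),
$$w\geq x'-x+n_y+n_{y'}-1>\beta(y'-y)+d-1.$$
Thus $\sigma\leq Nw$ in this case too.
\end{proof}

\begin{prop}\label{plane}
The group $R(\Gamma_{N,\beta})\rtimes\Z^2$, with its three generators, has
$$\rho=3-\frac{1+\beta}{N},\qquad h=\frac{2(1+\beta)}{N}.$$
\end{prop}

\begin{proof}
Put $\gamma=(1+\beta)/N$, so that $\gamma\leq1$. Let $B\subseteq\Z^2$ be finite and connected, meeting $w$ columns and $\ell$ rows. It has at most $|B|-\ell$ horizontal edges and at most $|B|-w$ vertical edges. It lies in a $w\times\ell$ rectangle, so Lemma \ref{box} gives $w+\ell\geq\gamma\,\omega(B)$. Hence
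$$e(B)+\omega(B)\leq2|B|+(1-\gamma)\omega(B)\leq(3-\gamma)|B|.$$

For the other direction take
$$B=\{(x,y)\in\Z^2\mid 0\leq y<\ell,\ \beta y\leq x<\beta y+N\}.$$
This is a clique, so $\omega(B)=|B|=N\ell$. It has $(N-1)\ell$ horizontal edges and $N(\ell-1)-\lceil\beta(\ell-1)\rceil$ vertical edges. Thus $(e(B)+\omega(B))/|B|\to3-\gamma$ as $\ell\to\infty$. Theorem \ref{formula} and (\ref{hrho}) complete the proof.
\end{proof}

The intervals $[1/N,2/N]$, $N\geq2$, cover $(0,1]$. So these groups give every $\rho\in[2,3)$, that is, every $h\in(0,2]$.

\begin{proof}[Proof of Theorem \ref{all}]
The statement about $G_\theta$ has been proved. Let $k\geq3$. By (\ref{hrho}) and Lemma \ref{basic}(i), it remains to realise every $\rho\in[1,k]$ with $k$ generators. The value $k$ is given by $\Z^k$.

Proposition \ref{lineprop} with $m=2$ and Proposition \ref{plane} realise every $\rho\in[1,3)$ with three generators. In either construction we can add a free orbit of isolated vertices to $\Gamma$. This adds a generator and changes no $\omega(B)$, so it leaves $\rho$ unchanged. Taking the direct product with $\Z$ adds a generator and increases $\rho$ by one, by Lemma \ref{basic}(iii). Carry out the first operation $k-3-j$ times and then the second $j$ times, where $0\leq j\leq k-3$. This realises $[1+j,3+j)$, and these intervals cover $[1,k)$.
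\end{proof}

\section{Finitely Presented Groups}

The proof of Theorem \ref{fp} has two steps. We begin by realising each positive right computable number in a finitely generated group with solvable word problem. That group is then embedded in a finitely presented group $K$. We have no control over the geometry of $K$, so we place its extra generators in different factors of a direct power of $K$. A further generator ensures that nothing is gained by using sets in which they interact.

\subsection{The Word Problem}

\begin{prop}\label{wp}
Every right computable number $y>0$ is the Cheeger constant of a Cayley graph of a group with solvable word problem.
\end{prop}

\begin{proof}
By Lemma \ref{basic}, taking the direct product with a free group of rank two adds $2$ to the Cheeger constant. So we can assume that $y\leq2$. Write $y=2(1+\beta)/N$ with $N\geq2$ and $0\leq\beta\leq1$. Then $\beta$ is right computable. Let $G=R(\Gamma_{N,\beta})\rtimes\Z^2$, so that $h(G)=y$.

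Let $D\subseteq\Z^2$ be the set of differences of adjacent vertices. If $q>0$, then $(p,q)\in D$ if and only if $\beta<(p+N)/q$. Hence $D$ is recursively enumerable, and it is the union of a computable sequence $D_1\subseteq D_2\subseteq\dots$ of finite sets with $D_j=-D_j$. Let $\Gamma_j$ be the graph on $\Z^2$ in which $u,v$ are adjacent when $u-v\in D_j$, and put $G_j=R(\Gamma_j)\rtimes\Z^2$. There are surjections $G_1\to G_2\to\dots\to G$ respecting the three generators. Every finite clique of $\Gamma_{N,\beta}$ is a clique of some $\Gamma_j$, so Theorem \ref{formula} shows that
\begin{equation}\label{limit}
\rho(G_j)\to\rho(G).
\end{equation}

The group $G_j$ is presented by adjoining to $\Z^2$ a generator $a$ and the finitely many relations $[a,dad^{-1}]=1$, $d\in D_j$. We check that it is residually finite. An element outside $R(\Gamma_j)$ survives in $\Z^2$. Let $1\neq\lambda\in R(\Gamma_j)$ be a word in the $a_v$ with $v$ in a finite set $U$. For large $n$, reduction modulo $n$ maps $\Gamma_j$ to a finite simple graph $\Gamma'$, and maps the subgraph induced on $U$ isomorphically to an induced subgraph. The generators in an induced subgraph generate a copy of its own right-angled Artin group, as one sees by killing the other generators. So $\lambda$ survives in $R(\Gamma')\rtimes(\Z/n)^2$. This group is residually finite, since right-angled Artin groups are \cite{Gr}.

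By enumerating relations and finite quotients in parallel, we can therefore solve the word problem in $G_j$, uniformly in $j$. We can also find, by search, a finite quotient $P_j$ of $G_j$ such that every word of length at most $j$ that is trivial in $P_j$ is trivial in $G_j$. Let $F$ be the free group on the three generators, and let $H$ be its diagonal image in $\prod_jP_j$.

Suppose that a word of length at most $j$ is trivial in $P_j$. Then it is trivial in $G_j$, and so in $G$ and in every $P_i$ with $i\geq j$. It follows that $H$ maps onto $G$. It also follows that a word of length at most $j$ is trivial in $H$ if and only if it is trivial in $P_1,\dots,P_j$. Thus $H$ has solvable word problem.

Let $H_j$ be the diagonal image of $F$ in $G_j\times P_1\times\dots\times P_j$. It maps onto $H$, and it maps onto $G_j$ with finite kernel. By Lemma \ref{basic}(ii),
$$\rho(G_j)=\rho(H_j)\leq\rho(H)\leq\rho(G).$$
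Now (\ref{limit}) gives $h(H)=h(G)=y$.
\end{proof}

\subsection{An Embedding Theorem}

For $N\geq2$ let
$$E=\langle\, b,\tau\mid[b,\tau^jb\tau^{-j}]=1\text{ for }0<j<N\,\rangle.$$
This is $R(\Gamma)\rtimes\Z$, where distinct integers are adjacent in $\Gamma$ when their distance is less than $N$. Write $b_j=\tau^jb\tau^{-j}$. By Theorem \ref{formula},
\begin{equation}\label{E}
\rho(E)=\sup_{n\geq1}\frac{n-1+\min(n,N)}{n}=2-\frac1N.
\end{equation}

Let $G$ be generated by $S=(s_1,\dots,s_k)$. Let $K$ be a group containing $G$ and generated by $S$ together with $u_1,\dots,u_r$. Put $M=(r+1)N$, and index the factors of $K^M$ by $\Z/M$. For $g\in K$ let $g^{(p)}$ be the element with $g$ in coordinate $p$ and $1$ elsewhere. Define
$$W=K^M\rtimes E,$$
where $\tau g^{(p)}\tau^{-1}=g^{(p+1)}$ and $b$ acts trivially. This group is generated by the list
$$\Sigma=\bigl(b,\ \tau,\ s_1^{(0)},\dots,s_k^{(0)},\ u_1^{(N)},u_2^{(2N)},\dots,u_r^{(rN)}\bigr),$$
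since conjugation by $\tau$ moves each generator of $K$ through all the coordinates. The idea of putting generators in well separated coordinates of a wreath product goes back to B.~H.~Neumann and H.~Neumann \cite{NN}.

\begin{theo}\label{embed}
We have $h(W,\Sigma)=h(G,S)+2/N$.
\end{theo}

\begin{proof}
There are $k+r+2$ generators, so by (\ref{hrho}) the assertion is that
$$\rho(W,\Sigma)=2-\frac1N+\rho(G,S)+r.$$
Divide $\Sigma$ into the pair $b,\tau$, the copy of $S$, and $r$ single elements. A cyclic group with one generator has $\rho=1$. So Lemma \ref{basic}(iii) and (\ref{E}) show that the left side is at most the right side.

For the reverse inequality, take non-empty finite sets $B_0\subseteq G$ and $B_i\subseteq\langle u_i\rangle$, $1\leq i\leq r$. Let $e(B_0)$ refer to the generators $S$, and $e(B_i)$ to the generator $u_i$. Each element of $\Z/M$ can be written uniquely as $j+iN$ with $0\leq j<N$ and $0\leq i\leq r$. Let $\Lambda\subseteq K^M$ be the product set that has $B_i$ in coordinate $j+iN$. Put
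$$A=\{\lambda\, b_0^{n_0}\cdots b_{N-1}^{n_{N-1}}\tau^p\mid\lambda\in\Lambda,\ 0\leq n_j<n,\ 0\leq p<N\}.$$
The elements $b_0,\dots,b_{N-1}$ are a basis of a free abelian group, so these expressions represent distinct elements of $W$.

Multiply one of them on the right by a generator. Multiplication by $\tau$ increases $p$ by one, and multiplication by $b$ increases $n_p$ by one. Multiplication by $g^{(iN)}$ multiplies coordinate $p+iN$ of $\lambda$ on the right by $g$, and this coordinate ranges over $B_i$. Therefore
$$\frac{e(A)}{|A|}=\Bigl(1-\frac1N\Bigr)+\Bigl(1-\frac1n\Bigr)+\sum_{i=0}^r\frac{e(B_i)}{|B_i|}.$$
Taking the supremum over $n$ and the sets $B_i$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fp}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{basic}(iv).

Assume (i). If $x=0$ we take $\Z$. Otherwise choose $N\geq2$ with $2/N<x$. By Proposition \ref{wp} there is a pair $(G,S)$ with solvable word problem and $h(G,S)=x-2/N$. By Clapham's refinement \cite{Cl} of Higman's theorem, every finitely generated group with solvable word problem embeds in a finitely presented group with solvable word problem. Let $K$ be such a group containing $G$, and choose $u_1,\dots,u_r$ as above. We can assume that each $u_i$ has infinite order, by passing to $K\times\langle z\rangle$, with $z$ of infinite order, and using the generators $u_iz$ and $z$. This ensures that the Cayley graph of $(W,\Sigma)$ is simple.

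Both $K^M$ and $E$ are finitely presented and have solvable word problem, and $E$ acts by permuting coordinates. So $W$ has the same two properties. By Theorem \ref{embed}, $h(W,\Sigma)=x$.
\end{proof}

\section{Vertex Boundaries}

We start with the first assertion of Theorem \ref{vertex}.

\begin{prop}\label{vertexprop}
For $0\leq\theta\leq\frac12$ we have $h_V(G_\theta)=2-2\theta$.
\end{prop}

\begin{proof}
Since $h_V\leq h$, it suffices to show that $|A^+|\geq(3-2\theta)|A|$ for every finite set $A$. Write the elements of $G_\theta$ as $\lambda t^j$, with $\lambda\in R(\Gamma_\theta)$. Call this vertex {\it marked} if $j$ is a descent of $\lambda$. Call a neighbour $\lambda a_j^{\pm1}t^j$ a {\it child} of $\lambda t^j$ if $\lambda a_j^{\pm1}$ is longer than $\lambda$. By Lemma \ref{descent} an unmarked vertex has two children and a marked vertex has one. Every child is marked, and is the child of only one vertex. So if $A$ has $\mu$ marked vertices, then $A^+$ has at least $2|A|-\mu$ marked vertices.

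It remains to find $(1-2\theta)|A|+\mu$ unmarked vertices in $A^+$. We do this separately in each coset $\lambda\langle t\rangle$, which we identify with $\Z$. Let $B$ be the part of $A$ in this coset, let $B'=B+\{-1,0,1\}$, and let $C$ be the set of descents of $\lambda$. We claim that
\begin{equation}\label{unmarked}
|B'-C|\geq(1-2\theta)|B|+|B\cap C|,
\end{equation}
where $B'-C$ is the set difference.

Let $I$ be a maximal interval in $B'$, and let $I_0$ be obtained by removing its two end points. Put $n=|I_0|$. We have $B\cap I\subseteq I_0$. Let $\epsilon\in\{0,1,2\}$ be the number of end points of $I$ that are in $C$. The clique $I\cap C$ lies in an interval of $n+\epsilon$ integers. By Lemma \ref{line}, and because $2\theta\leq1$,
$$|I\cap C|+|I_0\cap C|=2|I\cap C|-\epsilon\leq2\theta(n+\epsilon)+2-\epsilon\leq2\theta n+2.$$
Hence
$$|I-C|=n+2-|I\cap C|\geq(1-2\theta)|I_0|+|I_0\cap C|.$$
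Summing over the intervals $I$ gives (\ref{unmarked}), and summing over the cosets finishes the proof.
\end{proof}

To pass to a finitely presented group we need the isoperimetric inequality to hold with a fixed amount to spare. This comes from comparing two cuts with the cuts at their corners. That technique underlies the theory of atoms of Mader \cite{Ma} and Hamidoune \cite{Ha}, and the theory of structure trees \cite[Section 2.2]{Du}. The next lemma is a form of the atom argument that does not require a minimum to be attained.

\begin{lemma}\label{atom}
Let $G$ be torsion-free, and put $f(A)=|A^+|-(1+h_V(G,S))|A|$. Then $f(A)\geq f(\{1\})$ for every non-empty finite set $A\subseteq G$.
\end{lemma}

\begin{proof}
The function $f$ is non-negative and invariant under left translation. Since $(A\cup B)^+=A^+\cup B^+$ and $(A\cap B)^+\subseteq A^+\cap B^+$, we have
$$f(A\cup B)+f(A\cap B)\leq f(A)+f(B).$$
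Suppose that the lemma fails, and let $B$ be a counterexample of least size. Put $\eta=f(\{1\})-f(B)>0$. There are distinct $x,y\in B$, and $g=x^{-1}y$ has infinite order.

Any non-empty finite set $A$ contains an element $u$ with $ug\notin A$. The translate $B'=ux^{-1}B$ contains $u$ and $ug$. So $A\cap B'$ is non-empty and smaller than $B$, and $f(A\cap B')\geq f(\{1\})$. Therefore
$$f(A\cup B')\leq f(A)+f(B)-f(\{1\})=f(A)-\eta.$$
Repeating this step makes $f$ negative, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vertex}]
Take $\theta=1/\pi$, and put $\alpha=3-2\theta$. The group $G_\theta$ is torsion-free, being an extension of a right-angled Artin group by $\Z$. By Proposition \ref{vertexprop} and Lemma \ref{atom}, each non-empty finite set $B\subseteq G_\theta$ satisfies
$$|B^+|\geq\alpha|B|+(5-\alpha)\geq\alpha|B|+2.$$
Let $G'=G_\theta\times\langle c\rangle$, where $c$ has order two, with generators $a,t,c,ac,tc$. If $B\subseteq G'$ projects to $\bar B\subseteq G_\theta$, then $B^+=\bar B^+\times\langle c\rangle$. So for non-empty finite $B\subseteq G'$ we have
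\begin{equation}\label{spare}
|B^+|\geq\alpha|B|+4,
\end{equation}
and the infimum of $|B^+|/|B|$ is still $\alpha$.

Since $\theta$ is computable, $G_\theta$ is recursively presented. Higman's theorem \cite{Hi} says that every finitely generated, recursively presented group embeds in a finitely presented group. Let $K_0$ be a finitely presented group containing $G_\theta$, with generators $u_1,\dots,u_r$. Put $K=K_0\times\langle c\rangle$ and $L=K*F$, where $F$ is free on $y_1,z_1,\dots,y_r,z_r$. Then $L$ is finitely presented. It is generated by the five generators of $G'$ together with the $3r$ elements
$$y_i,\quad z_i,\quad y_iu_iz_i.$$
We show that $1+h_V(L)=\alpha+6r$, which is transcendental.

By the normal form for free products, the $3r$ new generators and their inverses lie in $6r$ different right cosets of $K$, none of which is $K$. So if $B$ lies in one left coset of $K$, then they contribute exactly $6r|B|$ vertices to $B^+$, all outside that coset. Taking $B\subseteq G'$, we see that $1+h_V(L)\leq\alpha+6r$. Applying (\ref{spare}) in each left coset of $G'$ that meets $B$, we also see that
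\begin{equation}\label{piece}
|B^+|\geq(\alpha+6r)|B|+4
\end{equation}
whenever $B$ is a non-empty finite subset of a left coset of $K$.

Regard $L$ as an HNN-extension of $K$ with stable letters $y_i,z_i$ and trivial associated subgroups. Its Bass--Serre tree \cite{Se} has the left cosets of $K$ as vertices. The edges are permuted freely by $L$, and there is one orbit for each stable letter. Removing an edge of this tree divides $L$ into two sets. Exactly two edges of the Cayley graph join these sets, since each stable letter occurs twice in our list of generators.

Let $A\subseteq L$ be finite and non-empty. Let $A_1,\dots,A_m$ be its non-empty intersections with the left cosets of $K$, listed in order of non-decreasing distance in the tree from the coset of $A_1$. For $j\geq2$, consider the first edge of the path in the tree from the coset of $A_j$ to that of $A_1$. It separates $A_j$ from $A_1\cup\dots\cup A_{j-1}$. Any vertex in both $A_j^+$ and $(A_1\cup\dots\cup A_{j-1})^+$ is incident with one of the two edges of the Cayley graph crossing this cut. So there are at most four such vertices. By (\ref{piece}),
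$$|A^+|\geq\sum_{j=1}^m|A_j^+|-4(m-1)\geq(\alpha+6r)|A|.$$
Thus $h_V(L)=6r+2-2/\pi$.
\end{proof}

\end{document}
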